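\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
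\DeclareMathOperator{\wt}{wt}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\title[Homology of symplectic analogues of Heisenberg algebras]{A short calculation of the homology of symplectic analogues of Heisenberg Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sam's formula for the homology of the $2$-step nilpotent Lie algebra $(E \otimes V) \oplus \Sym^2(E)$, where $V$ is symplectic. The proof takes place in the Chevalley--Eilenberg complex and assumes only basic highest weight theory. Each irreducible summand of the homology is generated by an explicit monomial, and the index in the modification rule is the number of central factors of that monomial.
\end{abstract}

\maketitle

\section{Introduction}

All vector spaces are complex. Fix a space $E$ of dimension $k$ and a space $V$ of dimension $2n$ with a symplectic form $\omega$. We abbreviate $e \otimes v \in E \otimes V$ to $ev$. The space
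\[
\fH = \fH_V(E) = (E \otimes V) \oplus \Sym^2(E)
\]
is a Lie algebra in which $\Sym^2(E)$ is central and
\[
[ev, fw] = \omega(v,w)\, ef \qquad (e,f \in E,\ v,w \in V).
\]
The group $G = \GL(E) \times \Sp(V)$ acts on it by automorphisms. Getzler \cite{getzler} asked for the homology of $\fH$ as a $G$-module and found part of it for $n=1$. The full answer, Theorem~\ref{thm:main} below, is due to Sam \cite[Theorem 1.3]{sam}.

To state it, write $|\lambda|$, $\ell(\lambda)$ and $\lambda^\dagger$ for the size, the number of parts and the transpose of a partition $\lambda$. Let $\bS_\lambda(E)$ be the irreducible $\GL(E)$-module of highest weight $\lambda$, taken to be $0$ if $\ell(\lambda) > k$. For $\ell(\mu) \le n$, let $\bS_{[\mu]}(V)$ be the irreducible $\Sp(V)$-module of highest weight $\mu$. By a {\bf border strip} of $\lambda$ we mean a nonempty connected skew diagram $\lambda/\nu$, with $\nu$ a partition, that has no $2 \times 2$ block. The following rule goes back to \cite{king, koiketerada}; we use the version in \cite[\S 3.4]{lwood} and \cite{sam}.

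\begin{definition}[Modification rule] \label{defn:modrule}
Define $i_{2n}(\lambda)$ and $\tau_{2n}(\lambda)$ recursively.
\begin{itemize}
\item For $\ell(\lambda) \le n$, they are $0$ and $\lambda$.
\item Let $\ell(\lambda) > n$, and suppose that $\lambda$ has a border strip $\lambda/\nu$ of size $2(\ell(\lambda)-n-1)$ containing the bottom box of the first column. If this strip meets $c$ columns, then $i_{2n}(\lambda) = c + i_{2n}(\nu)$ and $\tau_{2n}(\lambda) = \tau_{2n}(\nu)$.
\item In the remaining cases $i_{2n}(\lambda) = \infty$, and $\tau_{2n}(\lambda)$ is not defined.
\end{itemize}
\end{definition}

\begin{example} \label{eg:intro}
Let $n=2$ and $\lambda = (2,2,2,2,2,1)$. The first strip has $6$ boxes in $2$ columns and leaves $(2,1,1,1)$. The second has $2$ boxes in $1$ column and leaves $(2,1)$. Hence $i_4(\lambda) = 3$ and $\tau_4(\lambda) = (2,1)$.
\end{example}

\begin{theorem}[Sam] \label{thm:main}
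For every $d \ge 0$, there is a $G$-equivariant isomorphism
\[
\rH_d(\fH_V(E); \bC) \cong \bigoplus_{\substack{\lambda\\ |\lambda| - i_{2n}(\lambda) = d}} \bS_{\lambda^\dagger}(E) \otimes \bS_{[\tau_{2n}(\lambda)]}(V).
\]
\end{theorem}

The two proofs in \cite{sam} are the only earlier ones that we know. The first applies Kostant's theorem \cite{kostant} to a parabolic subalgebra of $\fsp(2n+2k)$. It then constructs a Weyl group element for each $\lambda$ one strip at a time, follows its length through the construction, and counts cosets to see that none is missed. The second uses the representation theory of $\Sp(\infty)$, Koszul duality, a spectral sequence, and the main theorem of \cite{lwood}.

The proof in \S\ref{sec:proof} assumes none of this. It needs only complete reducibility, highest weights, and the eigenvalue of the Casimir element for $G$. The main simplification is that homological degrees never have to be computed as lengths. A monomial in $\bigwedge \fH$ that has degree $|\lambda|$ in $E$ and has $m$ factors from $\Sym^2(E)$ lies in homological degree $|\lambda| - m$. For the monomials that generate the homology, those factors are the $e_ie_j$ with $a_i + a_j > 0$, where $a_i = \lambda_i^\dagger - n - i$. Removing a strip just changes the sign of $a_1$, and $m = i_{2n}(\lambda)$ follows at once. To see that these monomials give all of the homology, we check one identity on $\bigwedge^{\le 2} \fH$ and prove one inequality. Some consequences are collected in \S\ref{sec:complements}.

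\begin{remark}
Several ideas below are borrowed, although we prove what we use.
\begin{enumerate}
\item Comparing a Laplacian with a Casimir operator, and locating its kernel by a norm inequality for sums of roots, is Kostant's method \cite{kostant}; see also \cite{cartier}. Lemma~\ref{lem:monomial} is a special case of his results on such sums, proved here in coordinates. Laplacians are used for closely related complexes in \cite{sigg, dongwachs}.
\item Up to normalization, Lemma~\ref{lem:homotopy} is Getzler's formula \cite[\S 5]{getzler}, which he obtained by expanding all of the operators in a basis.
\item The shifted column lengths $a_i$, and the effect of strip removal on columns, appear in \cite[\S 3.4]{lwood} and \cite[\S 2.4]{sam}. The base case of Lemma~\ref{lem:strip} is the classical fact \cite[I.(1.7)]{macdonald}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{thm:main} via monomial cycles} \label{sec:proof}

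After fixing notation in \S\ref{sec:weights}, we show in \S\ref{sec:homotopy} that a Casimir operator is null-homotopic. We find its kernel in \S\ref{sec:monomials}, match the answer with Definition~\ref{defn:modrule} in \S\ref{sec:strips}, and conclude in \S\ref{sec:end}.

\subsection{Weights} \label{sec:weights}

Put $N = n+k$. Choose a basis $e_1, \dots, e_k$ of $E$ and a symplectic basis $v_{\pm 1}, \dots, v_{\pm n}$ of $V$, with $\omega(v_p, v_{-p}) = 1$ for $p>0$. Thus
\begin{equation} \label{eqn:expand}
\sum_{p=1}^n \big( \omega(v, v_{-p}) v_p - \omega(v, v_p) v_{-p} \big) = v \qquad (v \in V).
\end{equation}
Weights of $G$ are vectors $(a \mid b) \in \bZ^k \times \bZ^n$. The weights $\eps_i$ of $e_i$ and $\eta_p$ of $v_p$ ($p>0$) are the coordinate vectors, and we declare them orthonormal. The elements $e_i v_{\pm p}$ and $e_ie_j$ form a basis $\{x_\alpha\}$ of $\fH$, which we index by its set of weights
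\[
\Phi = \{\eps_i \pm \eta_p\} \cup \{\eps_i + \eps_j \mid i \le j\}.
\]
The exterior algebra $\bK = \bigwedge \fH$ has a basis of monomials $x_A = \bigwedge_{\alpha \in A} x_\alpha$ for $A \subseteq \Phi$ (in any fixed order), and $x_A$ has weight $\wt(A) = \sum_{\alpha \in A} \alpha$. Let $\iota_\alpha$ be the odd derivation of $\bK$ with $\iota_\alpha(x_\beta) = \delta_{\alpha\beta}$. Then $\rH_\bullet(\fH;\bC)$ is the homology of $\bK$ for the $G$-equivariant differential
\[
\partial = \frac12 \sum_{\alpha, \beta \in \Phi} [x_\alpha, x_\beta] \wedge \iota_\beta \iota_\alpha .
\]

It is convenient to shift highest weights by
\[
\rho = (-n-1, \dots, -n-k \mid n, \dots, 1).
\]
Call $z = (a \mid b)$ {\bf decreasing} if $a_1 > \cdots > a_k$ and $b_1 > \cdots > b_n > 0$, that is, if $\ip{\beta}{z} > 0$ for all positive roots $\beta$ of $G$. This holds exactly when $z - \rho$ is dominant, and we then write $L(z)$ for the irreducible $G$-module of highest weight $z-\rho$. So $\bS_{\lambda^\dagger}(E) \otimes \bS_{[\mu]}(V) = L(a \mid b)$ for $\lambda_1 \le k$, where
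\begin{equation} \label{eqn:ab}
a_i = \lambda_i^\dagger - n - i, \qquad b_p = \mu_p + n + 1 - p.
\end{equation}
Let $P$ be the set of decreasing vectors whose entries have absolute values $1, \dots, N$ in some order. Each $u \in P$ has $\|u\| = \|\rho\|$ and is orthogonal to no element of $\Phi$.

\subsection{A homotopy} \label{sec:homotopy}

Let $\{X\}$ and $\{X^\vee\}$ be dual bases of $\fgl(E) \times \fsp(V)$ for the form $\tr_E(XY) + \frac12 \tr_V(XY)$, which induces our inner product on weights. The Casimir element $\sum X X^\vee$ acts on the irreducible module of highest weight $\xi$ by $\ip{\xi}{\xi + 2\rho_G}$, where $\rho_G$ is half the sum of the positive roots of $G$ \cite[\S 25.1]{fultonharris}. Let $I \in \fgl(E)$ be the identity matrix. Since $\rho = \rho_G - (n + \frac{k+1}{2}) \sum_i \eps_i$, we find that
\begin{equation} \label{eqn:casimir}
C = \tfrac12 \sum X X^\vee - (n + \tfrac{k+1}{2}) I \quad \text{acts on $L(z)$ by} \quad \tfrac12 (\|z\|^2 - \|\rho\|^2).
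\end{equation}
We also need the standard formulas, for $e,f \in E$ and $v,w \in V$,
\begin{equation} \label{eqn:flip}
\begin{aligned}
\sum Xe \otimes X^\vee f &= f \otimes e, \\
\sum Xv \otimes X^\vee w &= w \otimes v + \omega(v,w) \sum_{p=1}^n (v_{-p} \otimes v_p - v_p \otimes v_{-p}).
\end{aligned}
\end{equation}
(For the first, use matrix units. For the second, apply $\omega(v',-)$ to the left factor. By \eqref{eqn:expand} the right side becomes $Yw$, where $Y = \omega(v',-)v + \omega(v,-)v' \in \fsp(V)$. So does the left side, because $\omega(v',Xv) = \frac12 \tr_V(XY)$.)

Let $h$ be the odd derivation of $\bK$ given on generators by
\[
h(ev) = 0, \qquad h(ef) = \sum_{p=1}^n (ev_{-p} \wedge fv_p - ev_p \wedge fv_{-p}).
\]

\begin{lemma} \label{lem:homotopy}
$\partial h + h \partial = C$ as operators on $\bK$.
\end{lemma}

\begin{proof}
Put $\Delta = \partial h + h\partial$. Say that an operator has order $\le 2$ if it is a sum of terms $q \wedge \iota_{\alpha_1} \cdots \iota_{\alpha_r}$ with $q \in \bK$ and $r \le 2$. Such an operator is determined by its restriction to $\bigwedge^{\le 2} \fH$. Now $C$ has order $\le 2$ because each $X$ acts by a derivation. So does $\Delta$: the terms with $r=3$ cancel because $\partial$ and $h$ are both odd. It therefore suffices to compare $\Delta$ and $C$ in degrees $\le 2$.

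Both operators kill $1$ and $E \otimes V$, and both act on $\Sym^2(E)$ by $-2n$; for $C$ this is \eqref{eqn:casimir}. In degree $2$ we compare the expressions $T(x \wedge y) - Tx \wedge y - x \wedge Ty$ for $T = \Delta$ and $T = C$, where $x,y \in \fH$. In view of the identity $\partial(x \wedge q) = \ad(x) q - x \wedge \partial q$, these are the two headings of the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
x,\ y & h[x,y] - \ad(x) hy + \ad(y) hx & \sum Xx \wedge X^\vee y \\ \hline
ev,\ fw & \omega(v,w)\, h(ef) & fv \wedge ew + ew \wedge fv + \omega(v,w)\, h(ef) \\
ev,\ f^2 & -2\, ef \wedge fv & 2\, fv \wedge ef \\
e^2,\ f^2 & 0 & 4\, ef \wedge ef
\end{array}
\]
The middle column is filled in using \eqref{eqn:expand}, and the last using \eqref{eqn:flip}. They agree in each row, and the listed products $x \wedge y$ span $\bigwedge^2 \fH$.
\end{proof}

\subsection{Some monomials} \label{sec:monomials}

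For $u \in P$, put $\Phi(u) = \{\alpha \in \Phi \mid \ip{\alpha}{u} > 0\}$.

\begin{lemma} \label{lem:monomial}
{\rm (a)} For $u \in P$, the monomial $x_{\Phi(u)}$ is a highest weight vector of weight $u - \rho$.

{\rm (b)} Let $A \subseteq \Phi$. If $z = \rho + \wt(A)$ is decreasing and $\|z\| = \|\rho\|$, then $z \in P$ and $A = \Phi(z)$.
\end{lemma}

\begin{proof}
(a) Write $u = (a \mid b)$. The coefficient of $\eps_i$ in $\wt(\Phi(u))$ is the number of terms less than $a_i$ in the list $\pm b_1, \dots, \pm b_n, -a_1, \dots, -a_k, 0$; the two terms $-a_i$ and $0$ account for $2\eps_i$. This list consists of the integers in $[-N,N]$ other than $a_1, \dots, a_k$. So the coefficient is $(a_i + N) - (k-i) = a_i + n + i$. The coefficient of $\eta_p$ is
\[
\#\{i \mid a_i > -b_p\} - \#\{i \mid a_i > b_p\} = \#\{i \mid |a_i| < b_p\} = (b_p - 1) - (n-p).
\]
Hence $\wt(\Phi(u)) = u - \rho$. A root vector of $G$ for a positive root $\beta$ sends a factor $x_\alpha$ of $x_{\Phi(u)}$ either to $0$ or to a multiple of $x_{\alpha+\beta}$. The latter is already a factor, since $\ip{\alpha+\beta}{u} > 0$. So the root vector kills $x_{\Phi(u)}$.

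(b) Rank the entries of $z$ from $1$ to $N$ by increasing absolute value, breaking ties arbitrarily. Form $u$ by replacing each entry with its rank, with a minus sign if the entry is negative. Whenever an expression $z_r$ or $z_r \pm z_s$ is nonzero, the same expression in $u$ has the same sign. Thus $u \in P$, and $\Phi(u)$ contains every $\alpha \in \Phi$ with $\ip{\alpha}{z} > 0$ and none with $\ip{\alpha}{z} < 0$. By (a),
\[
\ip{z}{z} = \ip{\rho + \wt(A)}{z} \le \ip{\rho + \wt(\Phi(u))}{z} = \ip{u}{z}.
\]
As $\|u\| = \|z\|$, this says $\|z-u\|^2 \le 0$. So $z = u$ and equality holds above. No $\alpha \in \Phi$ is orthogonal to $u$, so equality forces $A = \Phi(u)$.
\end{proof}

\subsection{Relation to border strips} \label{sec:strips}

\begin{lemma} \label{lem:strip}
Formula \eqref{eqn:ab}, with $\mu = \tau_{2n}(\lambda)$, is a bijection $\lambda \mapsto (a \mid b)$ from the set of partitions with $\lambda_1 \le k$ and $i_{2n}(\lambda) < \infty$ onto $P$. Moreover,
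\begin{equation} \label{eqn:index}
i_{2n}(\lambda) = \#\{(i,j) \mid 1 \le i \le j \le k,\ a_i + a_j > 0\}.
\end{equation}
\end{lemma}

\begin{proof}
The map $\lambda \mapsto a$ identifies the partitions with $\lambda_1 \le k$ with the integer sequences $a_1 > \cdots > a_k \ge -N$. Call $a$ {\bf regular} if the $|a_i|$ are distinct elements of $\{1, \dots, N\}$. We must show that $i_{2n}(\lambda) < \infty$ exactly when $a$ is regular, and that in this case the $b_p$ are the other $n$ elements of $\{1, \dots, N\}$ and \eqref{eqn:index} holds. We use induction on $|\lambda|$.

Suppose that $\ell(\lambda) \le n$, so $\mu = \lambda$. Then all $-a_i$ and $b_p$ lie in $\{1, \dots, N\}$, so $a$ is regular and both sides of \eqref{eqn:index} vanish. Also $b_p \ne -a_i$, because $a_i + b_p = (\lambda_i^\dagger - p) + (\lambda_p - i) + 1$ is positive if $\lambda$ contains the box $(p,i)$ and negative if it does not.

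Now suppose that $\ell(\lambda) > n$, so $a_1 = \ell(\lambda) - n - 1 \ge 0$. Adjacent columns of a border strip share exactly one row. So the strips $\lambda/\nu$ that occupy columns $1, \dots, c$ are given by $\nu_i^\dagger = \lambda_{i+1}^\dagger - 1$ for $i<c$ and $\lambda_c^\dagger > \nu_c^\dagger \ge \lambda_{c+1}^\dagger$. Equivalently, the sequence attached to $\nu$ is
\[
(a_2, \dots, a_c, t, a_{c+1}, \dots, a_k) \quad \text{with} \quad a_c > t > a_{c+1},
\]
where $a_{k+1}$ means $-N-1$. Such a strip has size $a_1 - t$. Definition~\ref{defn:modrule} asks for size $2a_1$, that is, for $t = -a_1$. Hence the required strip exists if and only if $0 < a_1 \le N$ and $-a_1$ is not an entry of $a$.

If it does not exist, then $a$ is not regular and $i_{2n}(\lambda) = \infty$, as claimed. If it exists, then removing it replaces $a_1$ by $-a_1$ and sorts the sequence, so the absolute values do not change. Before the removal, $a_1 + a_j > 0$ exactly for $j = 1, \dots, c$. Afterwards, every sum involving the new entry $-a_1$ is negative. So the right side of \eqref{eqn:index} drops by $c$, and the claims for $\lambda$ follow from those for $\nu$.
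\end{proof}

\subsection{The proof} \label{sec:end}

By \eqref{eqn:casimir} and complete reducibility, $C$ is diagonalizable on $\bK$. Its eigenspaces are subcomplexes since $\partial$ is equivariant. By Lemma~\ref{lem:homotopy}, $C$ acts by zero on homology, so only $\ker C$ contributes.

Again by \eqref{eqn:casimir}, $\ker C$ is the sum of the submodules $L(z) \subseteq \bK$ with $\|z\| = \|\rho\|$. Lemma~\ref{lem:monomial}(b) shows that any such $z$ lies in $P$, and that the weight $z-\rho$ occurs only once in $\bK$. Lemma~\ref{lem:monomial}(a) shows that every element of $P$ occurs. Therefore
\[
\ker C = \bigoplus_{u \in P} L(u), \qquad \text{with $L(u)$ generated by $x_{\Phi(u)}$.}
\]
The summands are homogeneous and pairwise non-isomorphic, so $\partial$ vanishes on $\ker C$ by Schur's lemma. Thus $\rH_\bullet(\fH;\bC) \cong \ker C$.

By Lemma~\ref{lem:strip}, the $L(u)$ are the modules $\bS_{\lambda^\dagger}(E) \otimes \bS_{[\tau_{2n}(\lambda)]}(V)$ with $i_{2n}(\lambda) < \infty$ and $\lambda_1 \le k$; those with $\lambda_1 > k$ are zero. The monomial $x_{\Phi(u)}$ has degree $|\lambda|$ in $E$. By \eqref{eqn:index}, exactly $i_{2n}(\lambda)$ of its factors have degree $2$ in $E$, and the others have degree $1$. So it has $|\lambda| - i_{2n}(\lambda)$ factors, and this is the homological degree of $L(u)$. \qed

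\section{Complements} \label{sec:complements}

\subsection{Explicit cycles}

The proof gives a highest weight cycle $x_{\Phi(u)}$ for every summand in Theorem~\ref{thm:main}. For instance, take $k=2$ in Example~\ref{eg:intro}. Then $\lambda^\dagger = (6,5)$, and the two strip removals act on $a$ by $(3,1) \mapsto (1,-3) \mapsto (-1,-3)$. We have $u = (3,1 \mid 4,2)$, so
\[
e_1v_1 \wedge e_1v_2 \wedge e_1v_{-2} \wedge e_2v_1 \wedge e_2v_2 \wedge e_1^2 \wedge e_1e_2 \wedge e_2^2
\]
generates $\bS_{(6,5)}(E) \otimes \bS_{[2,1]}(V) \subset \rH_8(\fH;\bC)$. It has $i_4(\lambda) = 3$ central factors.

\subsection{Comparison with known results}

\subsubsection{Coset representatives}

An element of $P$ is determined by a $k$-element subset of $\{1, \dots, N\}$ and a sign for each of its members. So the homology has $2^k \binom{n+k}{k}$ irreducible summands, in agreement with \cite[\S 2.2]{sam}. The map $(a \mid b) \mapsto (-a_k, \dots, -a_1, b_1, \dots, b_n)$ takes $P$ to the sequences that encode minimal coset representatives in \cite[\S 2.3]{sam}.

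\subsubsection{The case $k=1$}

Here $\fH$ is the Heisenberg Lie algebra. The elements of $P$ have $a_1 = \pm(n+1-j)$ with $0 \le j \le n$, and then $\mu = (1^j)$. The minus sign puts $\bS_{[1^j]}(V)$ in degree $j$, and the plus sign puts it in degree $2n+1-j$. Taking dimensions gives the Betti numbers $\binom{2n}{j} - \binom{2n}{j-2}$ found by Santharoubane \cite{heisenberg}.

\begin{thebibliography}{SSW}

\bibitem[Car]{cartier} Pierre Cartier, Remarks on ``Lie algebra cohomology and the generalized Borel-Weil theorem'', by B.~Kostant, {\it Ann. of Math. (2)} {\bf 74} (1961), 388--390.

\bibitem[DW]{dongwachs} Xun Dong, Michelle L. Wachs, Combinatorial Laplacian of the matching complex, {\it Electron. J. Combin.} {\bf 9} (2002), R17.

\bibitem[FH]{fultonharris} William Fulton, Joe Harris, {\it Representation Theory: A First Course}, Graduate Texts in Mathematics {\bf 129}, Springer-Verlag, New York, 1991.

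\bibitem[Get]{getzler} E. Getzler, The homology groups of some two-step nilpotent Lie algebras associated to symplectic vector spaces, \arxiv{math/9903147}.

\bibitem[Kin]{king} R.~C. King, Modification rules and products of irreducible representations of the unitary, orthogonal, and symplectic groups, {\it J. Math. Phys.} {\bf 12} (1971), 1588--1598.

\bibitem[KT]{koiketerada} Kazuhiko Koike, Itaru Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, {\it J. Algebra} {\bf 107} (1987), no.~2, 466--511.

\bibitem[Kos]{kostant} Bertram Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, {\it Ann. of Math. (2)} {\bf 74} (1961), 329--387.

\bibitem[Mac]{macdonald} I.~G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, Oxford, 1995.

\bibitem[Sam]{sam} Steven~V Sam, Homology of analogues of Heisenberg Lie algebras, \arxiv{1307.1901}.

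\bibitem[SSW]{lwood} Steven~V Sam, Andrew Snowden, Jerzy Weyman, Homology of Littlewood complexes, {\it Selecta Math. (N.S.)} {\bf 19} (2013), no.~3, 655--698, \arxiv{1209.3509}.

\bibitem[San]{heisenberg} L.~J. Santharoubane, Cohomology of Heisenberg Lie algebras, {\it Proc. Amer. Math. Soc.} {\bf 87} (1983), no.~1, 23--28.

\bibitem[Sig]{sigg} Stefan Sigg, Laplacian and homology of free two-step nilpotent Lie algebras, {\it J. Algebra} {\bf 185} (1996), no.~1, 144--161.

\end{thebibliography}

\end{document}
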